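\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{The cylinder discrepancy of multiplicative characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study character sums modulo a prime $p$ that are twisted by $k$ arbitrary bounded functions, such as $\sum_{x,y}\chi(P(x,y))\prod_{i=1}^k f_i(x+iy)$. The standard estimate uses the Cauchy--Schwarz inequality once for each function and becomes trivial when $k$ reaches the order $\log\log p$.

We prove cancellation far beyond this barrier. If $P$ has a nonlinear absolutely irreducible factor of multiplicity one, then $k$ may be as large as $(\log p)^{1/3-\varepsilon}$, and a power of $\log p$ is also admissible in every fixed dimension. In the plane, every sum that is not large for a trivial reason cancels for $k$ up to $(\log p)^{c/\log\log\log p}$. The proofs combine Weil's bound with point sets that have small projections in many directions.
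\end{abstract}

\section{Introduction}\label{sec:intro}

Let $p$ be a prime and $s\ge 2$. For $v\in\ZZ^s$, a function $f:\FF_p^s\to\CC$ is called {\it $v$-invariant} if $f(z+v)=f(z)$ for all $z$. Let $V=(v_1,\ldots,v_k)$ be a list of vectors in $\ZZ^s$, all nonzero modulo $p$. Its {\it height} is
$$H=H_1\cdots H_s,\qquad\mbox{where } H_j=\max(1,|v_{1,j}|,\ldots,|v_{k,j}|).$$
We write $\EE$ for the average over a finite set.

\begin{defi}
The {\it cylinder discrepancy} of $g:\FF_p^s\to\CC$ with respect to $V$ is
$$D_V(g)=\max\Big|\EE_{z\in\FF_p^s}\ g(z)f_1(z)\cdots f_k(z)\Big|,$$
where each $f_i$ ranges over the $v_i$-invariant functions with $|f_i|\le1$.
\end{defi}

Two cases explain the interest in this quantity. If $s=k$ and $V$ is the standard basis, it is the discrepancy used to prove lower bounds for $k$-party communication in the number-on-the-forehead model \cite{BNS}. If $s=2$, the invariant functions are the ridge functions $f(ax+by)$. The choice $v_i=(i,-1)$, which has height $k$, then gives the averages
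\begin{equation}\label{eq:ap}
\EE_{x,y\in\FF_p}\ g(x,y)\prod_{i=1}^k f_i(x+iy),
\end{equation}
which count $k$-term arithmetic progressions with the weight $g$.

Throughout the paper $g=\chi\circ P$. Here $\chi$ is a multiplicative character of $\FF_p$ of order $m\ge2$, with $\chi(0)=0$, and $P\in\FF_p[X_1,\ldots,X_s]$ has degree $d\ge1$.

\subsection*{The Cauchy--Schwarz barrier}

Nothing is known about the $f_i$ except their invariance, so the usual way to bound $D_V(g)$ is to remove them one at a time with the Cauchy--Schwarz inequality. Each step costs a square root. The outcome is a bound of the shape $p^{-c/2^k}$, which says nothing once $2^k$ exceeds $\log p$.

In communication complexity, where the inputs have about $\log p$ bits, this is the well-known restriction to logarithmically many players. We consider the corresponding problem in fixed dimension: {\it can one prove that $D_V(\chi\circ P)\to0$ when the number of functions is much larger than $\log\log p$?}

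\subsection*{Results on the cylinder discrepancy}

We show that the answer is yes for directions of small height. The general statements are in Section~\ref{sec:results}; here are two examples. Uniformly in $\chi$ and in all $f_i:\FF_p\to\CC$ with $|f_i|\le1$, we have
$$\sum_{x,y\in\FF_p}\chi(xy+1)\prod_{i=1}^k f_i(x+iy)=o(p^2)\qquad\mbox{for } k=o\Big(\frac{(\log p)^{1/3}}{\log\log p}\Big),$$
and
$$\sum_{x,y\in\FF_p}\chi(y)\prod_{i=1}^k f_i(x+iy)=o(p^2)\qquad\mbox{for } k\le\exp\Big(\frac{\log\log p}{3\log\log\log p}\Big).$$
The first range is exponentially longer than the classical one. The second sum is harder, because $\chi(y)$ is itself a ridge function.

Our savings are only logarithmic in $p$, so for fixed $k$ the classical bounds remain stronger. We obtain nothing new for $s=k$, and hence we do not solve the number-on-the-forehead problem itself.

\subsection*{Literature review}

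Babai, Nisan and Szegedy \cite{BNS} proved a discrepancy bound of the shape $p^{-c/2^k}$ for the quadratic character of $z_1+\cdots+z_k$. Their argument was put into a general form by Chung and Tetali \cite{CT} and by Raz \cite{Raz}. For progressions the corresponding tool is the generalized von Neumann inequality \cite{Gow,GT} (see also \cite{GW}). It involves the Gowers norm, given by
$$\|g\|_{U^k}^{2^k}=\EE_{h_1,\ldots,h_{k-1}}\big|\EE_y\,\partial_{h_1}\cdots\partial_{h_{k-1}}g(y)\big|^2,\qquad \partial_hg(y)=g(y+h)\overline{g(y)}.$$

\begin{theorem}[Gowers; Green, Tao]\label{thm:gvn}
For $2\le k<p$ and functions $g,f_1,\ldots,f_k$ on $\FF_p$ of modulus at most one,
$$\Big|\EE_{x,y}\ g(y)\prod_{i=1}^kf_i(x+iy)\Big|\le\|g\|_{U^k}.$$
\end{theorem}

Weil's bound gives $\|\chi\|_{U^k}\le2p^{-1/2^{k+1}}$. Fouvry, Kowalski and Michel \cite{FKM} obtained the optimal order $p^{-1/2^k}$, for fixed $k$, for a large class of trace functions. No estimate of this norm can extend the range of $k$ substantially. Indeed, the term $h_1=\cdots=h_{k-1}=0$ alone shows that $\|\chi\|_{U^k}\ge p^{-k/2^k}$, and this tends to one for $k\ge2\log\log p$. Recent progress on exponential sums over arbitrary sets, such as that of Lewko \cite{Lew}, concerns bilinear sums over small sets rather than a growing number of functions.

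Our method draws on three earlier ideas. High moments of short character sums were estimated with Weil's bound by Davenport and Erd\H{o}s \cite{DE}, and the resulting near-independence of the shifts of a character was developed in \cite{AGHP,MS}. Combining such moments with a union bound over few local patterns is how Sarnak's conjecture is deduced from Chowla's \cite{Tao}; it is also related to Nechiporuk's counting of subfunctions \cite{Nec}. Finally, the parabola in Section~\ref{sec:sets} comes from the arithmetic Kakeya construction of Green and Ruzsa \cite{GR}. The point of the present paper is that a product of arbitrary invariant functions has few local patterns on such sets.

\section{The test sets}\label{sec:sets}

For a nonempty finite set $\cB\subseteq\ZZ^s$ let $n_i(\cB)$ be the number of lines $z+\FF_pv_i$ in $\FF_p^s$ that meet the reduction of $\cB$ modulo $p$, and put
$$n(\cB)=n_1(\cB)+\cdots+n_k(\cB).$$
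This is the number of values of $f_1,\ldots,f_k$ needed to evaluate their product on $\cB$. We look for small sets with $n(\cB)$ much less than $|\cB|$.

From now on $p>10^4$, and
$$R=\Big\lfloor\frac{\log p}{4\log\log p}\Big\rfloor\ge1.$$
Let $w\ge0$ be the largest integer such that the product $N$ of the first $w$ odd primes is at most $R$, and let $\eta=(w+1)2^{-w}$. Then $1/\log p\le 1/N\le\eta\le1$, and the prime number theorem gives
\begin{equation}\label{eq:eta}
\eta=\exp\Big(-(\log2+o(1))\frac{\log\log p}{\log\log\log p}\Big).
\end{equation}
We use two kinds of sets.
\begin{itemize}
\item For an integer $b\ge1$, the {\it box}
$$\cG_b=\prod_{j=1}^s\{0,1,\ldots,H_jb-1\}.$$
\item For $s=2$, the {\it parabola}
$$\cK=\{(y^2\bmod N,\ y)\ :\ y=0,1,\ldots,N-1\},$$
where the residue is taken in $\{0,\ldots,N-1\}$.
\end{itemize}
A box has small projections along all short vectors. The parabola has small projections along all short vectors that are not horizontal, while its points have distinct second coordinates.

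\section{The cylinder discrepancy of character sums}\label{sec:results}

Polynomials are factored over the algebraic closure $\overline{\FF}_p$. We call an irreducible factor {\it active} if its multiplicity is not divisible by $m$. A {\it period} of a polynomial $Q$ is a vector $u\in\FF_p^s$ with $Q(X+u)=Q(X)$. The periods form a subspace of $\FF_p^s$.

\begin{theorem}\label{thm:main}
Suppose that $P$ has an active factor with no nonzero period. Then for every list $V$ of $k$ vectors of height $H$,
$$D_V(\chi\circ P)\le 27d\left(\frac{(sk\log 4k)^s\,H}{R}\right)^{1/(2s-2)}.$$
\end{theorem}

This is proved in Section~\ref{sec:pfmain}.

For fixed $s$ and $d$ the bound tends to zero when $k^sH\le(\log p)^{1-\varepsilon}$. If $s=2$ and $d<p$, every active factor of degree at least two satisfies the hypothesis. To see this, let $u\ne0$ be a period of an irreducible factor $Q$. Then $Q(X+Tu)-Q(X)$ has degree less than $p$ in $T$ and vanishes for all $T\in\FF_p$, so it vanishes identically. Thus $Q$ is a polynomial in a single linear form, and being irreducible it is linear. Hence, if $P$ has a nonlinear active factor, the average \eqref{eq:ap} has modulus at most
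$$54\,d\,k^{3/2}\,R^{-1/2}\log 4k.$$

Next we treat weights that depend only on the common difference of the progression.

\begin{theorem}\label{thm:ap}
Suppose that $P\in\FF_p[Y]$ has degree $d$ and has an active factor. Then for all $f_1,\ldots,f_k:\FF_p\to\CC$ with $|f_i|\le1$,
$$\Big|\EE_{x,y}\ \chi(P(y))\prod_{i=1}^kf_i(x+iy)\Big|\le27\,d\,k\sqrt{\eta\log4k}.$$
\end{theorem}

This is proved in Section~\ref{sec:pfap}. Together with \eqref{eq:eta} it gives the second example in Section~\ref{sec:intro}, since $1/3<(\log2)/2$.

In the plane we can say exactly which polynomials give cancellation.

\begin{theorem}\label{thm:plane}
Let $s=2$ and let $V$ be a list of $k$ vectors of height $H$.
\begin{enumerate}
\item If every active factor of $P$ has one of $v_1,\ldots,v_k$ as a period, then
$$D_V(\chi\circ P)\ge1-d/p.$$
\item Otherwise
$$D_V(\chi\circ P)\le42\,d\,H\sqrt{k\log4k}\ \eta^{1/6}.$$
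\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:pfplane}. For fixed $d$ the second bound tends to zero when $kH\le\exp(\log\log p/(9\log\log\log p))$.

The table compares the ranges of $k$ in which the average \eqref{eq:ap} is shown to tend to zero. Here $c>0$ is an absolute constant.
\begin{center}
\begin{tabular}{l||c|c}
 & weight $g$ & $k$ up to\\
\hline\hline
Theorem~\ref{thm:gvn} & $\chi(y)$ & $c\log\log p$\\
Theorem~\ref{thm:main} & nonlinear active factor & $(\log p)^{1/3-\varepsilon}$\\
Theorem~\ref{thm:ap} & $\chi(y)$ & $(\log p)^{c/\log\log\log p}$\\
Theorem~\ref{thm:plane} & every $P$ in case 2 & $(\log p)^{c/\log\log\log p}$
\end{tabular}
\end{center}

\section{The proofs}

\subsection{Auxiliary results}

We use Weil's bound \cite{Weil} in the form of \cite[Theorem~5.41]{LN}.

\begin{lemma}[Weil]\label{le:weil}
Let $F\in\FF_p[X]$ be nonzero with at most $D$ distinct roots in $\overline{\FF}_p$. If one of the roots has multiplicity not divisible by $m$, then
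$$\Big|\sum_{x\in\FF_p}\chi(F(x))\Big|\le(D-1)\sqrt p.$$
\end{lemma}

A weak version in several variables is enough for us.

\begin{lemma}\label{le:multi}
Let $F\in\FF_p[X_1,\ldots,X_s]$ be nonzero and have an active factor. If the product $G$ of its distinct irreducible factors has degree at most $D$, then
$$|\EE_z\,\chi(F(z))|\le3D^2p^{-1/2}.$$
\end{lemma}

\begin{proof}
We may assume that $D<p$ and that an active factor $Q$ involves $X_1$. Let $t\ge1$ be the degree of $G$ in $X_1$. By Gauss's lemma $G$ is squarefree over $\overline{\FF}_p(X_2,\ldots,X_s)$, and it is separable there because $t<p$. The resultant $\Delta$ of $G$ and $\partial G/\partial X_1$ with respect to $X_1$ is therefore a nonzero polynomial in $X_2,\ldots,X_s$. Its degree is at most $2D^2$, so it vanishes on at most a proportion $2D^2/p$ of $\FF_p^{s-1}$.

Up to sign, $\Delta$ is the product of the leading coefficient and the discriminant of $G$ in $X_1$. If $\Delta(y)\ne0$, then $G(X_1,y)$ has degree $t$ and simple roots. Hence $F(X_1,y)$ is nonzero with $t$ distinct roots, and $Q(X_1,y)$ is not constant. Each root of $Q(X_1,y)$ has the same multiplicity in $F(X_1,y)$ as $Q$ has in $F$. Applying Lemma~\ref{le:weil} for these $y$ bounds the average by $2D^2/p+Dp^{-1/2}$.
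\end{proof}

We say that $\cB\subseteq\ZZ^s$ {\it separates} $Q$ if no difference of two distinct points of $\cB$ reduces modulo $p$ to a period of $Q$. The polynomials $Q(X+u)$, $u\in\cB$, are then distinct. They are also pairwise non-proportional, since they have the same part of top degree. The same holds for the polynomials $Q(X-u)$.

\begin{lemma}\label{le:moment}
Let $\cB$ be a set of $M$ points that separates an active factor $Q$ of $P$. Let $r\ge1$ be an integer with $4dr\le M$, and let $|c_u|\le1$ for $u\in\cB$. Then
$$\EE_z\Big|\frac1M\sum_{u\in\cB}c_u\,\chi(P(z+u))\Big|^{2r}\le\Big(\frac{16dr}{M}\Big)^r+\frac{12d^2r^2}{\sqrt p}.$$
\end{lemma}

\begin{proof}
We have $\overline{\chi(a)}=\chi(a^{m-1})$ for all $a\in\FF_p$. So the left side is at most the average of $|\EE_z\,\chi(F(z))|$ over $(u_1,\ldots,u_{2r})\in\cB^{2r}$, where
$$F(X)=\prod_{j=1}^rP(X+u_j)\prod_{j=r+1}^{2r}P(X+u_j)^{m-1}.$$
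Call $u,u'\in\cB$ {\it linked} if $Q(X+u)$ divides $P(X+u')$ or $Q(X+u')$ divides $P(X+u)$. Equivalently, one of $Q(X\pm(u-u'))$ divides $P$. Since $P$ has at most $d$ irreducible factors and $\cB$ separates $Q$, every point is linked to at most $2d$ points, itself included. Given a tuple, join the indices $j\ne l$ by an edge if $u_j$ and $u_l$ are linked.

Suppose that some index $j$ is isolated, and let $\mu$ be the multiplicity of $Q$ in $P$. Then $Q(X+u_j)$ has multiplicity $\mu$ or $(m-1)\mu$ in $F$, so it is active. Lemma~\ref{le:multi} with $D=2dr$ gives $|\EE_z\,\chi(F(z))|\le12d^2r^2p^{-1/2}$.

If no index is isolated, the graph has a rooted spanning forest with $t\le r$ trees. There are at most $4^r$ choices for the set of roots. Each root carries one of $M$ points. Each other index has at most $2r$ possible parents and, once the point at its parent is known, at most $2d$ possible points. The number of such tuples is thus at most
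$$4^r\max_{t\le r}M^t(4dr)^{2r-t}=(16drM)^r.$$
We bound their terms by one and divide by $M^{2r}$.
\end{proof}

The next lemma takes the place of the $k$ applications of the Cauchy--Schwarz inequality.

\begin{lemma}\label{le:transfer}
Let $\cB$ be a set of $M$ points that separates an active factor of $P$, and let $n=n(\cB)$. If $\min(M,\,n\log4k)\le R$, then
$$D_V(\chi\circ P)\le14\sqrt{\frac{d\,n\log4k}{M}}+\frac{7d}{\log p}.$$
\end{lemma}

\begin{proof}
Put $r=\lceil n\log4k\rceil$, so that $2\le r\le2n\log4k$. If $4dr>M$, the right side exceeds one and there is nothing to prove. So let $4dr\le M$. Then the hypothesis gives $r\le R$.

Let $\Omega$ be the set of roots of unity of order dividing $4k$. Its convex hull contains the disc about $0$ of radius $\rho=\cos(\pi/(4k))$, and $\rho^k\ge1-\pi^2/(32k)>2/3$. If $f_i$ is $v_i$-invariant with $|f_i|\le1$, then $\rho f_i$ is a convex combination of $v_i$-invariant functions with values in $\Omega$. By multilinearity,
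$$D_V(\chi\circ P)\le\frac32\,|S|,\qquad S=\EE_z\,\chi(P(z))\Phi(z),$$
for some product $\Phi=f_1\cdots f_k$ of $\Omega$-valued invariant functions.

Let $\cC\subseteq\CC^{\cB}$ be the set of restrictions to $\cB$ of all such products. The $i$th factor is constant on lines in direction $v_i$, and $\cB$ meets $n_i(\cB)$ of these lines. Hence
$$|\cC|\le(4k)^n\le\mathrm{e}^r.$$
Every translate of $\Phi$ is again such a product, so $(\Phi(z+u))_{u\in\cB}\in\cC$ for every $z$. By translation invariance of the average,
$$S=\EE_z\,\frac1M\sum_{u\in\cB}\Phi(z+u)\,\chi(P(z+u)).$$
H\"older's inequality and Lemma~\ref{le:moment} now yield
\begin{align*}
|S|^{2r}&\le\EE_z\max_{c\in\cC}\Big|\frac1M\sum_{u\in\cB}c_u\,\chi(P(z+u))\Big|^{2r}\\
&\le\sum_{c\in\cC}\EE_z\Big|\frac1M\sum_{u\in\cB}c_u\,\chi(P(z+u))\Big|^{2r}
\le\mathrm{e}^r\left(\Big(\frac{16dr}{M}\Big)^r+\frac{12d^2r^2}{\sqrt p}\right).
\end{align*}
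Taking roots, we obtain
$$D_V(\chi\circ P)\le\frac{3\sqrt{\mathrm{e}}}{2}\left(4\sqrt{\frac{dr}{M}}+(12d^2r^2)^{1/(2r)}p^{-1/(4r)}\right).$$
Since $r\ge2$ we have $(12d^2r^2)^{1/(2r)}\le12^{1/4}\mathrm{e}^{1/\mathrm{e}}d<2.7d$. Since $r\le R$ we have $p^{-1/(4r)}\le1/\log p$. The claim follows from $r\le2n\log4k$ and $6\sqrt{2\mathrm{e}}<14$.
\end{proof}

It remains to count the projections of the parabola. The argument follows \cite{GR}.

\begin{lemma}\label{le:parabola}
For integers $\alpha\ne0$ and $\beta$, the form $\alpha x+\beta y$ takes at most $|\alpha|(|\alpha|+|\beta|)\,\eta N$ values on $\cK$.
\end{lemma}

\begin{proof}
The values lie among $(|\alpha|+|\beta|)N$ consecutive integers, so each residue class modulo $N$ contains at most $|\alpha|+|\beta|$ of them. Modulo $N$ they have the form $\alpha y^2+\beta y$. For an odd prime $q\nmid\alpha$ this polynomial takes $(q+1)/2$ values modulo $q$. For $q\mid\alpha$ it takes at most twice that many, and there are at most $\log_2|\alpha|$ such primes. By the Chinese remainder theorem the number of classes that occur is at most
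$$|\alpha|\prod_{q\mid N}\frac{q+1}{2}\le|\alpha|\,N2^{-w}\prod_{j=1}^w\Big(1+\frac1j\Big)=|\alpha|\,\eta N.\qedhere$$
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{sec:pfmain}

\begin{proof}
Put $K=sk\log4k$ and $\theta=(K^sH/R)^{1/(2s-2)}$. We may assume $\theta<1$. Then $R>KH$, and
$$b=\big\lfloor(R/(KH))^{1/(s-1)}\big\rfloor$$
is a positive integer with $KHb^{s-1}\le R$ and $K/b\le2\theta^2$.

Take $\cB=\cG_b$, which has $M=Hb^s$ points. Its sides satisfy $H_jb\le R<p$, so its points are distinct modulo $p$. Hence it separates the given factor.

Every line in direction $v_i$ that meets the reduction of $\cB$ contains the reduction of a point $u\in\cB$ with $u+v_i\notin\cB$. Counting these points according to a coordinate in which $u+v_i$ leaves the box gives
$$n_i(\cB)\le\sum_{j=1}^s|v_{i,j}|\,\frac{M}{H_jb}\le\frac{sM}{b}.$$
Therefore $n(\cB)\log4k\le KM/b=KHb^{s-1}\le R$, and Lemma~\ref{le:transfer} applies. Using $\theta\ge R^{-1/2}\ge1/\log p$, we get
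$$D_V(\chi\circ P)\le14\sqrt{dK/b}+\frac{7d}{\log p}\le14\sqrt{2d}\,\theta+7d\,\theta\le27d\,\theta.\qedhere$$
\end{proof}

\subsection{The proof of Theorem~\ref{thm:ap}}\label{sec:pfap}

\begin{proof}
We regard $P$ as a polynomial in two variables and take $v_i=(i,-1)$ and $\cB=\cK$. Then $M=N\le R<p$. An active factor has the form $Y-\gamma$, and $\cK$ separates it because the second coordinates of its points are distinct modulo $p$.

The line through $(x,y)$ in direction $v_i$ is determined by $x+iy$. By Lemma~\ref{le:parabola} we have $n_i(\cK)\le(1+i)\eta N$, and so $n(\cK)\le2k^2\eta N$. Lemma~\ref{le:transfer} bounds the average by
$$14k\sqrt{2d\,\eta\log4k}+\frac{7d}{\log p}.$$
Since $\sqrt\eta\ge1/\log p$, this is at most $27dk\sqrt{\eta\log4k}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:plane}}\label{sec:pfplane}

\begin{proof}
\begin{enumerate}
\item Normalize the irreducible factors of $P$ to be monic in a fixed monomial order. Let $P_i$ be the product, with multiplicities, of the factors for which $i$ is the least index such that $v_i$ is a period. Conjugate factors have the same periods and multiplicities, so $P_i$ has coefficients in $\FF_p$. The remaining factors are not active. Hence $P=cP_1\cdots P_kG^m$ with $c\in\FF_p^*$ and a polynomial $G$ over $\FF_p$.

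The function $f_i=\overline{\chi\circ P_i}$ is $v_i$-invariant. The product $(\chi\circ P)f_1\cdots f_k$ equals $\chi(c)$ where $P\ne0$ and vanishes elsewhere. As $P$ has at most $dp$ zeros in $\FF_p^2$, the claim follows.

\item Let $Q$ be an active factor that has none of the $v_i$ as a period, and let $b=\lfloor\eta^{-1/3}\rfloor$. Then $b\ge\eta^{-1/3}/2$ and $b^2\le1/\eta\le N\le R$.

Suppose first that the square $\cB=\{0,\ldots,b-1\}^2$ separates $Q$. It has $M=b^2\le R$ points. Counting boundary points as in Section~\ref{sec:pfmain} gives $n_i(\cB)\le2Hb$, so
$$n(\cB)/M\le2kH/b\le4kH\eta^{1/3}.$$

Otherwise there is a nonzero $u\in\ZZ^2$, with coordinates of absolute value less than $b<p$, that reduces to a period of $Q$. Since $v_1$ is not a period, the space of periods is exactly $\FF_pu$. Choose a standard basis vector $e$ outside this line and put
$$\cB=\{xu+ye\ :\ (x,y)\in\cK\}.$$
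This set has $M=N\le R$ points and separates $Q$. The line through $xu+ye$ in direction $v_i$ is determined by
$$\det(v_i,xu+ye)=\alpha_ix+\beta_iy,\qquad\alpha_i=\det(v_i,u),\quad\beta_i=\det(v_i,e).$$
Here $\alpha_i\ne0$, because $v_i$ is not a period. Moreover $|\alpha_i|\le2Hb$ and $|\beta_i|\le H$. Lemma~\ref{le:parabola} gives
$$n(\cB)/M\le6kH^2b^2\eta\le6kH^2\eta^{1/3}.$$

In both cases Lemma~\ref{le:transfer} yields
$$D_V(\chi\circ P)\le14H\sqrt{6dk\log4k}\ \eta^{1/6}+\frac{7d}{\log p}.$$
The stated bound follows from $\eta^{1/6}\ge1/\log p$ and $14\sqrt6+7<42$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
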